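\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\im}{im}
\newcommand{\tpi}{\widetilde{\pi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Free resolutions from Gr\"obner bases by conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Gr\"obner basis attaches to an associative algebra, or to a shuffle operad, a simpler object with monomial relations. Dotsenko and Khoroshkin proved that the inclusion--exclusion resolution of the monomial object can be deformed into a free resolution of the original one. We give a short proof of this theorem. The deformed differential is defined on generators of degree at least two by the formula $Dx=\Psi^{-1}dx$, where $\Psi$ is a unitriangular operator, and a one-line identity shows that $\Psi$ conjugates $D$ to the monomial differential~$d$. The equation $D^2=0$, exactness, and a formula for the contracting homotopy all follow from that identity. The argument also applies to other resolutions of the monomial object and to convergent rewriting systems.
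\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of results}

Homological invariants of an algebra or an operad can be read off from any of its free resolutions, and in practice one wants a resolution that is small and explicit. When the relations are monomials, this is a combinatorial problem. A Gr\"obner basis presents an arbitrary object as a deformation of a monomial one, so it is natural to try to deform the resolution along with the relations.

For resolutions of the trivial module over an associative algebra, this was done by Anick~\cite{Anick}. Dotsenko and Khoroshkin did it for resolutions by free dg-algebras and free dg-operads. They built an inclusion--exclusion resolution $(A,d)$ of the monomial object, and proved that $A$ carries a second differential $D$, with a contracting homotopy $H$, which makes it a resolution of the original object. This is the main theorem of~\cite{DK09} (Theorems~3 and~8 there, with Theorems~1 and~5 as the monomial case); its published form is \cite[Th.~4.1]{DK13}. Their argument was adapted to other resolutions in \cite[Th.~5.1]{Tam}, \cite[Th.~4.1]{DT} and the appendix to~\cite{KT}, and the theorem has recently been applied to dioperads~\cite{Kh}.

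In that argument, $D$ and $H$ are constructed together. The differential in each degree is expressed through the homotopy in a lower degree, and the homotopy is defined in each degree by a further recursion on leading terms. The leading terms of both maps have to be tracked. A second double induction, with a separate computation for degree zero, then verifies the required identities.

The goal of this paper is to replace all of this by one identity. Let $h$ be the contracting homotopy for~$d$, and let $\tpi$ be the normal form map of the Gr\"obner basis. The operator
\[
\Psi=dh+hD+\tpi
\]
is the identity plus lower terms, hence invertible, and it satisfies
\[
d\Psi=dhD=\Psi D
\]
in all degrees where $D$ is already known to be a differential. To write down $\Psi$ in degree $q$, one needs $D$ in degree $q$ only. We may therefore \emph{define} $Dx=\Psi^{-1}dx$ for a generator $x$ of degree $q+1$, and this is automatically a cycle. What remains is a single induction on the degree, in which neither $H$ nor the exactness of $D$ plays any part. At the end, $\Psi$ is an isomorphism of complexes $(A,D)\to(A,d)$, and $H=\Psi^{-1}h$. We obtain the whole theorem, with the same $D$ and $H$ as in~\cite{DK09}, and we include the proof of the monomial case.

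Our tools come from homological perturbation theory, for which see~\cite{Crainic}. Chuang and Lazarev \cite[\S3.4]{CL} showed that a perturbed differential is conjugate to the transferred one, and $\Psi$ is a form of one of their conjugating operators. The resulting formula for $H$ is the classical one, see e.g.\ \cite[\S2.5]{Hog}. Those results start from a perturbation that is already known to square to zero, whereas here its existence is the main issue. Perturbing the differential of a free resolution one degree at a time is an old idea too, familiar from the filtered models of Halperin and Stasheff~\cite{HS}. Our contribution is to use the conjugating operator to produce the perturbation. No result of perturbation theory is assumed below.

\subsection{Outline of the paper}

Section~\ref{algebras} treats associative algebras. We recall the inclusion--exclusion resolution, isolate three properties (a)--(c), and deduce the theorem from them. In Section~\ref{operads}, we check the same properties for shuffle operads, which proves the theorem for them, and compute an example. Section~\ref{application} applies the argument to other resolutions and to rewriting systems.

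The ground field $\Bbbk$ is arbitrary, and no finiteness conditions are imposed on generators or relations.

\section{Associative algebras}\label{algebras}

\subsection{The inclusion--exclusion resolution}\label{alg-monomial}

The construction in this subsection is that of~\cite{DK09}. Let $F$ be a free associative algebra, and let $G$ be a set of nonempty monomials. For a monomial $T$, we write $\Div(T)$ for the finite set of occurrences of elements of $G$ as subwords of~$T$. We call $T$ \emph{normal} if $\Div(T)$ is empty. Let $N\subset F$ be the span of the normal monomials, and let $\pi\colon F\to N$ be the projection that kills all other monomials. Put
\[
A=\bigoplus_T A^T,\qquad A^T=\Lambda(\Div(T))\otimes\Bbbk T,
\]
where $\Lambda(\Div(T))$ is the exterior algebra on symbols $S\in\Div(T)$. The \emph{degree} of $S_1\wedge\dots\wedge S_q\otimes T$ is~$q$, and $A_q$ denotes the part of degree~$q$. An occurrence in $T$ or in $T'$ is also an occurrence in $TT'$, so the formula
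\[
(\omega\otimes T)(\omega'\otimes T')=\omega\wedge\omega'\otimes TT'
\]
makes $A$ a graded algebra. The operator
\begin{equation}\label{def-d}
d(S_1\wedge\dots\wedge S_q\otimes T)=\sum_{i=1}^q(-1)^{i-1}S_1\wedge\dots\wedge\widehat{S_i}\wedge\dots\wedge S_q\otimes T
\end{equation}
is a derivation with $d^2=0$. For each non-normal $T$, choose $S_T\in\Div(T)$ and put
\begin{equation}\label{def-h}
h(\omega\otimes T)=S_T\wedge\omega\otimes T.
\end{equation}
For normal $T$, put $h=0$ on $A^T=\Bbbk T$. We extend $\pi$ by zero to positive degrees.

\begin{proposition}\label{prop-alg}
The following properties hold.
\begin{itemize}
\item[(a)] The decomposition $A=\bigoplus_TA^T$ is compatible with products, $A_0=F$ with $A_0^T=\Bbbk T$, and $A$ is free on generators each of which lies in some~$A^T_q$. The generators of degree one are elements $e_T\in A^T$, one for each $T\in G$, with $de_T=T$.
\item[(b)] The operators $d$ and $h$ preserve each $A^T$, we have $h(N)=0$, and
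\[
dh+hd=1-\pi.
\]
\end{itemize}
In particular, $(A,d)$ is a free resolution of $F/(G)$.
\end{proposition}

\begin{proof}
In a basis element $S_1\wedge\dots\wedge S_q\otimes T$, call a gap between adjacent letters of $T$ \emph{covered} if it lies inside some~$S_i$. Take as generators the basis elements with $T$ nonempty and all gaps covered. Cutting at the uncovered gaps writes any basis element, up to sign, as a product of generators. This factorisation is unique, because the uncovered gaps of a product of generators are exactly the gaps between the factors. A generator has degree zero when it is a letter, and degree one when its only symbol is the whole of~$T$. This proves~(a).

On $A^T$, the formula in (b) reads $0=0$ if $T$ is normal. Otherwise it is the identity $d(S_T\wedge\omega)+S_T\wedge d\omega=\omega$. The rest of (b) holds by definition.
\end{proof}

\subsection{Deforming the differential}\label{alg-general}

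Fix a well-ordering of monomials for which the product is strictly increasing in each argument. Let $I\subset F$ be a proper ideal with a Gr\"obner basis, and let $G$ be the set of leading monomials of that basis. For $T\in G$, let $g_T$ be a basis element with leading monomial~$T$, scaled to have leading coefficient~$1$.

\begin{definition}
A linear operator is \emph{lowering} if it sends elements of each $A^T$ to $\bigoplus_{T'<T}A^{T'}$.
\end{definition}

Sums and composites of lowering operators are lowering, and so are their composites with $d$ and~$h$.

By the definition of a Gr\"obner basis, the leading monomials of the nonzero elements of $I$ are exactly the non-normal monomials. Hence $N\cap I=0$ and, by induction on~$T$, each non-normal $T$ is congruent modulo $I$ to a combination of smaller normal monomials. In other words:
\begin{itemize}
\item[(c)] We have $F=N\oplus I$. If $\tpi$ is the projection onto $N$ along~$I$, extended by zero to positive degrees, then $\tpi-\pi$ is lowering.
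\end{itemize}

\begin{lemma}\label{lowering}
\textup{(i)} If $L\colon A_q\to A_q$ is lowering, then $1+L$ is invertible, and $(1+L)^{-1}-1$ is lowering.

\textup{(ii)} A derivation that is lowering on some generators is lowering on all their products.
\end{lemma}

\begin{proof}
By induction on~$T$, each $a\in A^T_q$ is killed by a power of~$L$, since $La$ is a finite sum of elements with smaller monomials. Thus $\sum_{n\ge0}(-L)^n$ is well defined and inverts $1+L$, which gives~(i). Part (ii) follows from the Leibniz rule and the monotonicity of products.
\end{proof}

\begin{theorem}\label{main-alg}
There exist a derivation $D$ of $A$ of degree $-1$ and a linear operator $H$ of degree $+1$ such that $De_T=g_T$, the operators $D-d$ and $H-h$ are lowering, and
\[
D^2=0,\qquad DH+HD=1-\tpi.
\]
In particular, $DH=1-\tpi$ on $\ker D$, and $(A,D)$ is a free resolution of~$F/I$.
\end{theorem}

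\begin{proof}
Let $A^{(q)}$ be the subalgebra generated by the generators of degree at most~$q$. By induction on $q\ge1$, we define a derivation $D$ of $A^{(q)}$ such that
\begin{equation}\label{hyp}
D-d\ \text{ is lowering},\qquad D^2=0.
\end{equation}
Both $D-d$ and $D^2$ are derivations, so by Lemma~\ref{lowering}(ii) it is enough to check \eqref{hyp} on generators. For $q=1$, put $D=0$ on $F$ and $De_T=g_T$. Then \eqref{hyp} holds. Moreover $D(A_1)\subset I$, so $\tpi D=0$, however $D$ is continued.

Suppose that $D$ is defined on $A^{(q)}$, which contains $A_0,\dots,A_q$. On each of these spaces, consider the operator
\begin{equation}\label{psi}
\Psi=dh+hD+\tpi=1+h(D-d)+(\tpi-\pi),
\end{equation}
where the second equality is~(b). By \eqref{hyp}, (c) and Lemma~\ref{lowering}(i), it is invertible and $\Psi^{-1}-1$ is lowering. Since $d^2$, $d\tpi$, $D^2$ and $\tpi D$ all vanish, we have
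\begin{equation}\label{conj}
d\Psi=dhD=\Psi D.
\end{equation}
For a generator $x$ of degree $q+1$, put
\begin{equation}\label{def-D}
Dx=\Psi^{-1}dx.
\end{equation}
Then $(D-d)x=(\Psi^{-1}-1)dx$ involves only monomials smaller than that of~$x$, and \eqref{conj} gives $D^2x=D\Psi^{-1}dx=\Psi^{-1}d^2x=0$. This completes the induction.

Now $D$ and $\Psi$ are defined on all of~$A$. Put $H=\Psi^{-1}h$, so that $H-h=(\Psi^{-1}-1)h$ is lowering. As $h$ and $D$ vanish on~$N$, we have $\Psi\tpi=\tpi$. Together with \eqref{conj}, this gives
\[
\Psi(DH+HD+\tpi)=dh+hD+\tpi=\Psi,
\]
and hence $DH+HD=1-\tpi$. It follows that every cycle of positive degree, and every element of~$I$, is a boundary. Since $D(A_1)\subset I$, the projection $A\to A_0\to F/I$ is a quasi-isomorphism of dg-algebras.
\end{proof}

\begin{remark}
Write $t=D-d$. In positive degrees we have $\Psi=1+ht$, so that
\begin{equation}\label{series}
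Dx=\sum_{n\ge0}(-ht)^n\,dx,\qquad H=\sum_{n\ge0}(-ht)^n\,h,
\end{equation}
where $x$ is any generator of degree at least two. These are the maps of~\cite{DK09}, for the same choice of~$h$. Indeed, in both constructions $De_T=g_T$, while $Dx-dx$ and the values of $H$ lie in $\im h$. Since $h^2=0$, a $D$-cycle in $\im h$ is killed by~$\Psi$, and is therefore zero. By induction on the degree the two differentials agree, and then so do the two homotopies on $\ker D$.
\end{remark}

\section{Operads}\label{operads}

\subsection{Shuffle operads and tree monomials}

We recall the definitions from~\cite{DK10}, and keep the letters of Section~\ref{algebras} for the corresponding objects. Let $F$ be the free shuffle operad on a collection with a chosen basis. The component $F(n)$ has a basis of \emph{tree monomials}. These are rooted trees with leaves labelled by $1,\dots,n$, and with each vertex decorated by a generator of the appropriate arity. The inputs of a vertex are ordered by the smallest leaves reached through them. Compositions are given by grafting.

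A \emph{divisor} of a tree monomial is a nonempty connected set of its vertices, taken with all adjacent edges. It becomes a tree monomial once its inputs are numbered in the order of the smallest leaves reached through them. An \emph{admissible ordering} is a well-ordering of the tree monomials of each arity for which all compositions are strictly increasing in each argument. A \emph{Gr\"obner basis} of an ideal $I$ is a subset of $I$ such that the leading monomial of every nonzero element of $I$ has a divisor equal to the leading monomial of an element of that subset.

The generators of $F$ may carry an internal grading, denoted by $|\cdot|$. In that case relations are assumed homogeneous for it, and signs follow the Koszul rule for the total degree. All our operators preserve the arity and the internal grading, and the word ``degree'' keeps its meaning from Section~\ref{algebras}. Everything below applies equally to nonsymmetric operads, with planar trees as monomials.

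\subsection{The inclusion--exclusion resolution for operads}

Let $G$ be a set of tree monomials, each with at least one vertex, and let $\Div(T)$ be the set of divisors of $T$ that are equal to elements of~$G$. Define normal monomials, $N$, $\pi$ and $A=\bigoplus_TA^T$ as in Section~\ref{alg-monomial}, and define $d$ and $h$ by \eqref{def-d} and~\eqref{def-h}. For each elementary shuffle composition~$\circ$, put
\[
(\omega\otimes T)\circ(\omega'\otimes T')=(-1)^{|T|\deg\omega'}\,\omega\wedge\omega'\otimes(T\circ T').
\]
Since the wedge product is associative and graded commutative, and $d$ obeys the Leibniz rule for it, $(A,d)$ is a shuffle dg-operad.

\begin{proposition}\label{prop-oper}
Properties \textup{(a)} and \textup{(b)} hold for the operad~$A$, with compositions in place of products. In particular, $(A,d)$ is a free resolution of $F/(G)$.
\end{proposition}

\begin{proof}
In a basis element $S_1\wedge\dots\wedge S_q\otimes T$, call an internal edge of $T$ \emph{covered} if some $S_i$ contains both of its ends. Take as generators the basis elements with at least one vertex and with all internal edges covered.

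Cutting the uncovered internal edges of a basis element splits $T$ into blocks. Each $S_i$ is connected through covered edges, so it lies in exactly one block, and each block together with its symbols is a generator. Contracting the blocks gives a tree monomial in the generators whose composite is, up to sign, the element we started with. Conversely, in the composite of any tree monomial in the generators, the uncovered internal edges are exactly those created by grafting. The two procedures are thus mutually inverse, and $A$ is free.

The generators of degree zero are the one-vertex trees. Those of degree one have the whole of $T$ as their only symbol. This proves~(a). As before, (b) is the identity $d(S_T\wedge\omega)+S_T\wedge d\omega=\omega$.
\end{proof}

\subsection{Deforming the differential for operads}

Fix an admissible ordering and a Gr\"obner basis of a proper ideal $I\subset F$. Let $G$ and $g_T$ be as in Section~\ref{alg-general}. Substituting $g_T$ for a divisor equal to $T$ shows that every non-normal monomial is the leading monomial of an element of~$I$. The induction that proved (c) therefore applies in each arity, and gives (c) and the projection~$\tpi$.

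\begin{theorem}\label{main-oper}
There exist a derivation $D$ of the operad $A$ of degree $-1$ and a linear operator $H$ of degree $+1$ such that $De_T=g_T$, the operators $D-d$ and $H-h$ are lowering, and
\[
D^2=0,\qquad DH+HD=1-\tpi.
\]
In particular, $DH=1-\tpi$ on $\ker D$, and $(A,D)$ is a free resolution of the operad~$F/I$.
\end{theorem}

\begin{proof}
We have established (a), (b) and~(c). Lemma~\ref{lowering} holds with the same proof, because each arity is well ordered and compositions are monotone. The proof of Theorem~\ref{main-alg} used only three further facts about the product: a derivation of a free object may be prescribed arbitrarily on generators; the square of an odd derivation is a derivation; and $A_1$ is spanned by products of a single $e_T$ with elements of~$F$, so that $D(A_1)\subset I$. All three hold for operadic compositions. That proof therefore applies word for word, with $A^{(q)}$ the suboperad generated by the generators of degree at most~$q$, with $D$ given by~\eqref{def-D}, and with $H=\Psi^{-1}h$.
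\end{proof}

\begin{example}
Let $\operatorname{char}\Bbbk\ne2$. The nonsymmetric anti-associative operad has a binary generator $f$ and the Gr\"obner basis $f\circ_1f+f\circ_2f$, $f\circ_2(f\circ_2f)$, with leading monomials written first \cite[\S3.2]{DK09}. Let $\beta$ and $\gamma$ be the corresponding generators of degree one, so that $t\beta=f\circ_2f$ and $t\gamma=0$. In arity four there is one generator $\xi$ of degree two, and $d\xi=\beta\circ_1f-f\circ_1\beta$. The operator $ht$ acts by
\[
\beta\circ_1f\mapsto\beta\circ_3f\mapsto\gamma\mapsto0,\qquad
f\circ_1\beta\mapsto\beta\circ_2f\mapsto f\circ_2\beta\mapsto\gamma\mapsto0.
\]
Formula \eqref{series} takes the alternating sums along these two chains:
\[
D\xi=\beta\circ_1f+\beta\circ_2f-\beta\circ_3f-f\circ_1\beta-f\circ_2\beta+2\gamma.
\]
Dropping the terms with $f$ at the root recovers the right module differential computed in \cite[\S3.6]{DK09}.
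\end{example}

\begin{remark}
A separate statement, \cite[Th.~7]{DK09}, proposes representatives for the homology of the space of generators of $(A,d)$. It plays no role in the construction of the resolutions, and we do not reprove it. In~\cite{DK13} representatives are given under an additional assumption, and some assumption is needed. Take generators $m$ of arity four and $u$ of arity one, and let $G$ consist of $m$ with $u$ grafted into the inputs $\{1,2\}$, $\{3,4\}$, $\{1,3\}$ or $\{2,4\}$. The generators of $A$ with monomial $m(u,u,u,u)$ are the coverings of $\{1,2,3,4\}$ by some of these pairs. There are $2$, $4$ and $1$ of them in degrees $2$, $3$ and~$4$, so the homology in degree $3$ is nonzero. The proposed representatives, however, are irredundant coverings, and these all have degree~$2$.
\end{remark}

\section{An application: other resolutions and rewriting systems}\label{application}

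The deformation argument did not use the combinatorics of~$A$, nor the fact that any two monomials are comparable. This gives the following statement, for algebras and for operads alike.

\begin{corollary}
Let the monomials of $F$ carry a well-founded partial order for which products (compositions) are strictly increasing in each argument. Let $I$ be generated by elements $g_T$, $T\in G$, where $g_T-T$ is a combination of monomials smaller than~$T$, and assume that $N\cap I=0$. Let $(A,d)$ be any free resolution of $F/(G)$ that satisfies~\textup{(a)} and whose differential preserves each~$A^T$. Then there is an operator $h$ satisfying~\textup{(b)}, and for any such $h$ the conclusions of Theorems~\ref{main-alg} and~\ref{main-oper} hold.
\end{corollary}

\begin{proof}
For non-normal $T$, the complex $A^T$ is acyclic. For normal~$T$, it is the direct sum of $\Bbbk T$ and an acyclic complex in positive degrees. Acyclic complexes of vector spaces are contractible, which gives~$h$. The inductions on $T$ that prove (c) and Lemma~\ref{lowering} need only well-foundedness. Thus the proof of Theorem~\ref{main-alg} applies.
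\end{proof}

For associative algebras, the condition $N\cap I=0$ says that the rewriting system $T\mapsto T-g_T$ is convergent. We recover the existence part of \cite[Th.~4.1]{DT}, without its finite type hypothesis.

\end{document}
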